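\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\title{Exit problems and generalized solutions of Dirichlet problems:
a short proof by penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Han, Song and Wang that the
Feynman-Kac functional of a Feller process, stopped at an exit time, is a
generalized viscosity solution of the Dirichlet problem, provided that the
process does not exit near the irregular part of the boundary. We kill the
process at a large rate outside the domain, and Dini's theorem shows that the
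resulting continuous approximations converge uniformly. The Skorokhod topology
is not used. The proof needs slightly weaker hypotheses than the original one,
and as an application it covers the cylinders of non-stationary problems.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Let $X$ be a Feller process in $\mathbb R^d$ with generator $\mathcal L$, and
let $O\subset\mathbb R^d$ be open. This paper concerns the Dirichlet problem
\begin{equation}\label{eq:pde}
 -\mathcal L u+\lambda u-\ell=0 \hbox{ on } O,\qquad u=g \hbox{ on } O^c .
\end{equation}
The natural candidate for its solution is the Feynman-Kac functional
\begin{equation}\label{eq:fk}
 v(x):=\mathbb E^x\Big[\int_0^\zeta e^{-\lambda t}\ell(X_t)\,dt
 +e^{-\lambda\zeta}g(X_\zeta)\Big],\qquad x\in\mathbb R^d,
\end{equation}
where $\zeta$ is the time at which $X$ leaves $\bar O$. The operator
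$\mathcal L$ may be degenerate and non-local. The function $v$ can then miss
the boundary data, and one reads the boundary condition in the generalized
viscosity sense of \cite{BCI08,CIL92}. The main difficulty is to prove that $v$
is continuous on $\bar O$. Interior continuity can be obtained from the strong
Feller property (see \cite{SW12}), but that property is not assumed here.

For jump diffusions, Bayraktar and Song \cite{BS18} proved continuity when every
boundary point is regular for $\bar O^c$. Han, Song and Wang \cite{HSW19}
treated general Feller processes and allowed irregular points. Their main
theorem states that $v$ is a generalized viscosity solution if the exit point of
$X$ avoids a neighborhood of these points. The proof in \cite{HSW19}, which is
the only one we know of, takes place on the path space. It combines the weak
continuity of $x\mapsto\mathbb P^x$, the analysis in \cite{BS18} of the paths at
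which the exit time and the exit point are Skorokhod continuous, Meyer's theorem
on totally inaccessible times, and a comparison of the exit times from $O$ and
from a larger domain.

We replace all of these by one approximation. For $n\ge0$ and a continuous
function $f$ vanishing at infinity, put
\begin{equation}\label{eq:pen}
\begin{gathered}
 k(x):=1\wedge \operatorname{dist}(x,\bar O),\qquad
 A_t:=\int_0^t k(X_s)\,ds,\\
 w_n[f](x):=\mathbb E^x\Big[\int_0^\infty e^{-\lambda t-nA_t}f(X_t)\,dt\Big].
\end{gathered}
\end{equation}
The Feller property makes $w_n[f]$ continuous. By Dini's theorem, it tends to
zero uniformly on any closed set of regular points. The hypothesis of
\cite{HSW19} places the exit point in such a set, and the strong Markov property
then gives a uniform approximation of $v$ on $\bar O$.

Penalization is a known method. For controlled diffusions in smooth domains, the
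weight $e^{-nA_t}$, the use of Dini's theorem, and the subtraction of smooth
boundary data appear in Bayraktar, Song and Yang \cite[Section 4]{BSY11}, who
refine an argument of Fleming and Soner \cite[Section V.2]{FS06}. This is the
closest precedent of our proof. There, a regularity condition is imposed on the
whole lateral boundary, and the approximations are continuous by estimates on
stochastic differential equations. We use Kac's moment expansion (see
\cite{FP99}) in place of these estimates. The passage to continuous data by
density is also standard, see \cite[Lemma 2.5]{PS11}, and the viscosity
inequalities come from the usual verification argument, as in \cite{HSW19}. Our
contribution is to show that these elementary tools suffice for an arbitrary
Feller process, and that irregular boundary points cost no extra work.

Section \ref{sec:setup} fixes the definitions and states the theorem.
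Section \ref{sec:proof} contains the entire proof, and uses no result of
\cite{BS18} or \cite{HSW19}. Section \ref{sec:app} applies the theorem to
cylinders, and Section \ref{sec:sum} is a short summary.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Problem setup and definitions}\label{sec:setup}

We first illustrate the method on an example, and then give the precise setting,
which follows \cite{HSW19}.

\subsection{An example}\label{sec:example}

As in \cite[Section 2.1]{HSW19}, take the uniform motion $X_t=x+t$ and
$O=(0,1)$, with $\lambda=1$, $g=0$, and $\ell=1$ on $[0,1]$. Then
$v(x)=1-e^{x-1}$ on $[0,1]$, so the boundary condition holds at $1$ and fails at
$0$. Splitting the integral in \eqref{eq:pen} at time $1-x$ gives
$$w_n[\ell](x)-v(x)=e^{x-1}\,w_n[\ell](1),\qquad x\in[0,1].$$
A path starting from $1$ is penalized at once, so $w_n[\ell](1)\to0$, and
$w_n[\ell]\to v$ uniformly on $[0,1]$. The point $0$ does not enter the error,
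because no path exits there. The general proof has the same form.

\subsection{Setup}

Let $C_0$ be the space of continuous functions on $\mathbb R^d$ that vanish at
infinity, with the supremum norm $\|\cdot\|$. Let $C_0^\infty$ consist of the
smooth functions that vanish at infinity together with all their derivatives.
It is dense in $C_0$. The following assumption is in force throughout.

\begin{assumption}\label{a:main}
\begin{enumerate}
\item $\{P_t:t\ge0\}$ is a Feller semigroup on $C_0$, and the domain
$\mathcal D(\mathcal L)$ of its generator contains $C_0^\infty$.
\item $X$ is the coordinate process on the space of c\`adl\`ag paths in
$\mathbb R^d$. Under $\mathbb P^x$, it is the Markov process with this semigroup
and $X_0=x$.
\item $O\subset\mathbb R^d$ is open and non-empty, $g,\ell\in C_0$, and
$\lambda>0$.
\end{enumerate}
\end{assumption}

We write $\{\mathcal F_t\}$ for the usual augmentation of the natural filtration
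and $\theta_t$ for the shift operators. The exit times from $\bar O$ and from
$O$, and the exit point from $O$, are
$$\zeta:=\inf\{t>0:X_t\notin\bar O\},\qquad
\hat\zeta:=\inf\{t>0:X_t\notin O\},\qquad \hat\Pi:=X_{\hat\zeta}.$$
Clearly $\hat\zeta\le\zeta$. Terms containing the factor $e^{-\lambda\sigma}$
are zero on $\{\sigma=\infty\}$, and events involving $\hat\Pi$ are understood
to lie in $\{\hat\zeta<\infty\}$. Since paths are right continuous and $O^c$ is
closed, $\hat\Pi\notin O$.

We use three textbook facts about Feller processes (see Sections III.2, III.3
and VII.1 of \cite{RY99}).
\begin{itemize}
\item $\zeta$ and $\hat\zeta$ are stopping times.
\item (Strong Markov property.) If $\sigma$ is a stopping time and $Z$ is a
bounded measurable functional of the path, then
$\mathbb E^x[Z\circ\theta_\sigma\,|\,\mathcal F_\sigma]=\mathbb E^{X_\sigma}[Z]$
almost surely on $\{\sigma<\infty\}$.
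\item (Resolvent formula.) If $\phi\in\mathcal D(\mathcal L)$, then
$\mathcal L\phi\in C_0$ and
\begin{equation}\label{eq:res}
 \phi(x)=\mathbb E^x\Big[\int_0^\infty e^{-\lambda t}
 (\lambda\phi-\mathcal L\phi)(X_t)\,dt\Big].
\end{equation}
\end{itemize}

\subsection{Dirichlet problems and viscosity solutions}

For $\phi\in\mathcal D(\mathcal L)$, let
$$G(\phi,x):=-\mathcal L\phi(x)+\lambda\phi(x)-\ell(x),$$
so that $G(\phi,\cdot)\in C_0$. Given $u\in C(\bar O)$, let $\tilde u$ be equal
to $u$ on $\bar O$ and to $g$ on $\bar O^c$. The test functions at
$x\in\bar O$ are
$$J^\pm(u,x):=\{\phi\in C_0^\infty:\ \pm(\phi-\tilde u)\ge0 \hbox{ on }
\mathbb R^d,\ \phi(x)=u(x)\}.$$
In \cite{HSW19}, $\tilde u$ is replaced by its upper semicontinuous envelope in
$J^+$ and by its lower one in $J^-$. The sets are the same, because $\phi$ is
continuous.

\begin{definition}\label{d:vis}
A function $u\in C(\bar O)$ is a generalized viscosity solution of
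\eqref{eq:pde} if, for all $x\in\bar O$, $\phi\in J^+(u,x)$ and
$\psi\in J^-(u,x)$,
\begin{align*}
 G(\phi,x)&\le0\le G(\psi,x) &&\hbox{if } x\in O,\\
 \min\{G(\phi,x),u(x)-g(x)\}&\le0\le\max\{G(\psi,x),u(x)-g(x)\}
 &&\hbox{if } x\in\partial O.
\end{align*}
The inequalities for $\phi$ and for $\psi$ are required separately, even when
one of the two sets $J^\pm(u,x)$ is empty.
\end{definition}

\subsection{Main result}

\begin{definition}
A point $x\in\mathbb R^d$ is regular (for $\bar O^c$) if
$\mathbb P^x(\zeta=0)=1$. The set of regular points of $\partial O$ is denoted
by $\partial_0O$, and $\partial_1O:=\partial O\setminus\partial_0O$.
\end{definition}

By right continuity, every point of $\bar O^c$ is regular and no point of $O$
is. By \eqref{eq:fk},
\begin{equation}\label{eq:reg}
 v(x)=g(x)\quad\hbox{at every regular point } x .
\end{equation}

\begin{theorem}\label{t:main}
Suppose that there is an open set $N_1\supset\partial_1O$ such that
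\begin{equation}\label{eq:hyp}
 \mathbb P^x\big(\hat\Pi\in N_1\big)=0\quad\hbox{for all } x\in\bar O .
\end{equation}
Then $v$ of \eqref{eq:fk} is continuous on $\bar O$ and is a generalized
viscosity solution of \eqref{eq:pde}. Moreover,
$\partial_0O\subset\Gamma_{out}:=\{x\in\partial O:v(x)=g(x)\}$.
\end{theorem}

This contains the main theorem of \cite[Section 2.4]{HSW19}. That theorem has
the same conclusion, and it assumes \eqref{eq:hyp} with $\bar N_1$ in place of
$N_1$. It also requires $O$ to be bounded and connected, and $g,\ell$ to be
Lipschitz. When all boundary points are regular, the choice $N_1=\emptyset$
gives a solution that equals $g$ on all of $\partial O$. In the example of
Section \ref{sec:example}, one can take $N_1=(-\infty,1)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of a generalized viscosity solution}\label{sec:proof}

We start with one identity, from which both the viscosity inequalities and the
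continuity of $v$ will follow.

\subsection{An identity at stopping times}

For every path and every $t\ge0$,
\begin{equation}\label{eq:A}
 A_t=0\quad\hbox{if and only if}\quad t\le\zeta .
\end{equation}
Indeed, if $t\le\zeta$, then $k(X_s)=0$ for $0<s<t$. If $t>\zeta$, then
$k(X_s)>0$ for some $s\in(0,t)$, and hence on an interval, by right continuity.

\begin{lemma}\label{l:stop}
Let $x\in\mathbb R^d$, and let $\sigma\le\zeta$ be a stopping time. The identity
\begin{equation}\label{eq:stop}
 u(x)=\mathbb E^x\Big[\int_0^\sigma e^{-\lambda t}f(X_t)\,dt
 +e^{-\lambda\sigma}u(X_\sigma)\Big]
\end{equation}
holds for the following pairs $(u,f)$, and so for their linear combinations:
\begin{enumerate}
\item $(v,\ell)$;
\item $(w_n[f],f)$, where $f\in C_0$ and $n\ge0$;
\item $(\phi,\lambda\phi-\mathcal L\phi)$, where
$\phi\in\mathcal D(\mathcal L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:res}, the third case (Dynkin's formula) is the second one with
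$n=0$. In the first two cases $u(x)=\mathbb E^x[Z]$, where $Z$ is the bounded
functional inside the brackets of \eqref{eq:fk} or \eqref{eq:pen}. By
\eqref{eq:A}, $A$ vanishes up to time $\sigma$. On $\{\sigma<\infty\}$ we
therefore have $A_{\sigma+t}=A_t\circ\theta_\sigma$ for all $t\ge 0$, and then
$\zeta=\sigma+\zeta\circ\theta_\sigma$ by \eqref{eq:A} again. Splitting the time
integral at $\sigma$ gives, in both cases,
$$Z=\int_0^\sigma e^{-\lambda t}f(X_t)\,dt
+e^{-\lambda\sigma}Z\circ\theta_\sigma .$$
Take expectations and apply the strong Markov property.
\end{proof}

\subsection{The viscosity inequalities}

\begin{lemma}\label{l:vis}
Suppose that $x$ is not regular, $\phi\in\mathcal D(\mathcal L)$ and
$\phi(x)=v(x)$. If $\phi\ge v$ on $\mathbb R^d$, then $G(\phi,x)\le0$. If
$\phi\le v$ on $\mathbb R^d$, then $G(\phi,x)\ge0$.
\end{lemma}

\begin{proof}
Let $\phi\ge v$ and $h>0$. Lemma \ref{l:stop}, applied to the pair
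$(v-\phi,-G(\phi,\cdot))$ and to $\sigma=\zeta\wedge h$, gives
$$\mathbb E^x\Big[\int_0^{\sigma}e^{-\lambda t}G(\phi,X_t)\,dt\Big]
=\mathbb E^x\big[e^{-\lambda\sigma}(v-\phi)(X_\sigma)\big]\le0 .$$
Divide by $h$ and let $h\downarrow0$. By right continuity and bounded
convergence, $G(\phi,x)\,\mathbb P^x(\zeta>0)\le0$. The probability is positive
because $x$ is not regular. If $\phi\le v$, the inequalities are reversed.
\end{proof}

\subsection{Continuity}

\begin{lemma}\label{l:pen}
Let $f\in C_0$.
\begin{enumerate}
\item $w_n[f]\in C_0$ for every $n\ge 0$.
\item If $S$ is a closed set of regular points, then $w_n[f]\to0$ uniformly on
$S$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $0\le s_1\le\dots\le s_m\le t$, the Markov property gives
$$\mathbb E^x[k(X_{s_1})\cdots k(X_{s_m})f(X_t)]
=P_{s_1}\big(kP_{s_2-s_1}(k\cdots P_{t-s_m}f)\big)(x).$$
This function of $x$ is in $C_0$, since $C_0$ is preserved by each $P_s$ and by
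multiplication by $k$. The left side is symmetric in $s_1,\dots,s_m$ and bounded
by $\|f\|$. Integrating it over $[0,t]^m$ and using dominated convergence (as
$x$ tends to a point or to infinity), we see that
$x\mapsto\mathbb E^x[A_t^mf(X_t)]$ is in $C_0$, with norm at most $t^m\|f\|$.
Hence the series
$$\mathbb E^x[e^{-nA_t}f(X_t)]
=\sum_{m\ge0}\frac{(-n)^m}{m!}\,\mathbb E^x[A_t^mf(X_t)]$$
converges in $C_0$. Its sum is bounded by $\|f\|$, so integration against
$e^{-\lambda t}dt$ gives $w_n[f]\in C_0$, again by dominated convergence.

2. Since $|w_n[f]|\le w_n[|f|]$, we may assume that $f\ge0$. For $x\in S$,
\eqref{eq:A} shows that $\mathbb P^x$-almost surely $A_t>0$ for all $t>0$.
Thus $w_n[f](x)\downarrow0$. Now apply Dini's argument: for $\epsilon>0$, the
sets $\{x\in S:w_n[f](x)\ge\epsilon\}$ are compact by part 1, they decrease, and
their intersection is empty. So they are empty for large $n$.
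\end{proof}

\begin{proposition}\label{p:con}
Under the hypothesis of Theorem \ref{t:main}, $v$ is continuous on $\bar O$.
\end{proposition}

\begin{proof}
The set $S:=(O\cup N_1)^c$ is closed and contained in
$\bar O^c\cup\partial_0O$. So its points are regular, and $v=g$ on $S$. For
$x\in\bar O$, \eqref{eq:hyp} and $\hat\Pi\notin O$ give
$\mathbb P^x(\hat\Pi\notin S)=0$.

Fix $\epsilon>0$. Choose $\phi\in C_0^\infty$ with $\|g-\phi\|\le\epsilon$, and
put $f:=G(\phi,\cdot)$. By Lemma \ref{l:pen}, there is $n$ with
$|w_n[f]|\le\epsilon$ on $S$. Then $u:=v-\phi+w_n[f]$ satisfies
$|u|\le2\epsilon$ on $S$. Since $\ell-(\lambda\phi-\mathcal L\phi)+f=0$,
Lemma \ref{l:stop} applies to the pair $(u,0)$, and $\sigma=\hat\zeta$ gives
$$|u(x)|=\big|\mathbb E^x\big[e^{-\lambda\hat\zeta}u(\hat\Pi)\big]\big|
\le2\epsilon\qquad\hbox{for all } x\in\bar O .$$
Thus $v$ is within $2\epsilon$ of the continuous function $\phi-w_n[f]$ on all
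of $\bar O$. As $\epsilon$ is arbitrary, $v$ is continuous on $\bar O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition \ref{p:con} gives $v\in C(\bar O)$. By \eqref{eq:reg}, $v=g$ on
$\partial_0O$. This proves $\partial_0O\subset\Gamma_{out}$, and also the
inequalities of Definition \ref{d:vis} at the points of $\partial_0O$. Any other
$x\in\bar O$ is not regular. Moreover, \eqref{eq:reg} gives $v=g$ on $\bar O^c$,
so functions in $J^+(v,x)$ lie above $v$ on all of $\mathbb R^d$, and functions
in $J^-(v,x)$ lie below it. Lemma \ref{l:vis} therefore gives the inequalities
of Definition \ref{d:vis} at $x$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to non-stationary problems}\label{sec:app}

A non-stationary equation takes the form \eqref{eq:pde} once time is treated as
a coordinate of the process. The domain is then a cylinder, as in
\cite[Sections 3.4 and 4]{HSW19}.

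\begin{corollary}\label{c:cyl}
Let $O=(0,T)\times D$ with $D\subset\mathbb R^{d-1}$ open, and write
$X=(X^1,Y)$. Suppose that $X^1$ is almost surely strictly increasing under every
$\mathbb P^x$, and that $\inf\{t>0:Y_t\notin\bar D\}=0$ almost surely under
$\mathbb P^x$ for all $x\in\mathbb R\times\partial D$. Then $v$ is a generalized
viscosity solution of \eqref{eq:pde}, and $v=g$ on
$\partial O\setminus(\{0\}\times D)$.
\end{corollary}

\begin{proof}
Take $N_1=(-\infty,T)\times D$. If $x=(s,y)\notin N_1$, then $s\ge T$, or
$y\in\partial D$, or $y\notin\bar D$. In each case $x$ is regular, and so
$\hat\Pi=x\notin N_1$ almost surely. In particular
$\partial_1O\subset N_1\cap\partial O=\{0\}\times D$.

If $x\in\bar O\cap N_1=[0,T)\times D$, then almost surely $X_t\in O$ for all
small $t>0$. Hence $\hat\zeta>0$, and the first coordinate of $\hat\Pi$ is
positive. Points of $N_1$ with positive first coordinate lie in $O$, so
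$\hat\Pi\notin N_1$. Thus \eqref{eq:hyp} holds and Theorem \ref{t:main} applies.
\end{proof}

Here it matters that \eqref{eq:hyp} involves $N_1$ and not $\bar N_1$. The proof
shows that $\partial_1O=\{0\}\times D$. The closure of any neighborhood of this
set contains the points $x\in\{0\}\times\partial D$, and
$\mathbb P^x(\hat\Pi=x)=1$ at those points.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary}\label{sec:sum}

We have proved the theorem of Han, Song and Wang from the Feller property, the
strong Markov property, the resolvent formula and Dini's theorem. The hypothesis
on the exit point is used once, in Proposition \ref{p:con}, to place $\hat\Pi$
in a closed set of regular points. The continuity of $v$ then follows on all of
$\bar O$ from a single uniform estimate, with no distinction between interior,
regular and irregular points.

\end{document}
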